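# Anti-Gadgets Modulo a Prime and the Hardness of the Uniform Square Lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the Ising model in a magnetic field is #P-hard on the square lattice itself. The graph is a full rectangle, every edge has the same fixed coupling, every vertex has the same fixed field, and the input consists only of the boundary spins. This holds for every positive algebraic edge weight other than 1, including the critical one, and for all rational field weights outside a thin set. If either parameter is part of the input, there are no exceptions apart from the known polynomial-time cases.

We also prove a dichotomy for every nondegenerate nearest-neighbor model with any number of spins, when the two uniform coupling strengths are part of the input. The partition function on rectangles is #P-hard unless the model is Onsager's zero-field Ising model.

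The main tool is an anti-gadget for a whole row of the lattice. Modulo a suitable prime, an exponentially large transfer matrix has order linear in the width, so its inverse can be interpolated. With this inverse, the boundary spins can simulate arbitrary gates in the interior.

## 1 Introduction

A hardness proof for a partition function normally writes the hard instance into the graph, by deleting edges, attaching gadgets, or varying the weights from place to place. The systems that physicists try to solve exactly offer no such freedom. They live on a full lattice with identical weights everywhere. *Can a spin system be hard when there is nowhere to put a gadget?*

Cai, Kowalczyk and Williams [CKW11] proposed #P-hardness as the rigorous meaning of "not exactly solvable". We carry out this proposal for the classical unsolved example, the square-lattice Ising model in a field. Some input beyond the side lengths is necessary. Otherwise there are only polynomially many instances of each area, and hardness would give polynomial-size circuits for #P (compare [LMS21]). We take the input to be the boundary condition.

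Give weight $b$ to each disagreeing edge and weight $\lambda$ to each spin equal to 1. Fix any algebraic $b>0$ with $b\ne1$. We show that the partition function on rectangles is #P-hard for all but finitely many integers $\lambda\geq2$, and for all but $(\log H)^{O(1)}$ of the positive rationals of height at most $H$. One example is the critical value $b=\sqrt2-1$ with $\lambda=2$. Our proof needs an arithmetic condition on $(b,\lambda)$, and we do not settle the pairs that fail it.

Onsager's solution [Ons44] allows different horizontal and vertical couplings. We show that in this sense it is unique: among all nondegenerate $q$-spin models, only the zero-field Ising model is tractable on rectangles for arbitrary values of the two couplings, unless $\mathrm{FP}=\#\mathrm P$. In particular, every Potts model with $q\ge3$ is #P-hard.

The starting point is the *anti-gadget* of [CKW11]: if a gadget has finite order, then repeating it produces its inverse. A row of the lattice has infinite order, but it may have small order *modulo a prime*. We show that this suffices to insert negative rows. The Ising model in a field has this property because, modulo a prime dividing $\lambda^2-1$, it becomes an exactly solved model. So its solvability modulo a prime is what proves its hardness in characteristic zero.

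Dichotomies are now known for Boolean Holant problems [LMW26], planar Boolean #CSP [CF16], and planar spin systems with nonnegative weights [CT26, LM26]. All of them rely on the freedom to design the graph. Section 7 compares our results with earlier work on lattices.

## 2 Notation and Background

Let $[q]=\{0,\dots,q-1\}$. A *uniform spin system* is a triple $(B,V,w)$, where $B$ and $V$ are symmetric $q\times q$ matrices, $w$ is a vector, and all entries are nonzero algebraic numbers. A *boundary condition* $\tau$ for the rectangle $R=\{1,\dots,m\}\times\{1,\dots,\ell\}$ assigns spins to the $2(m+\ell)$ outside neighbors of $R$. Given $\tau$, written out in full, we must compute
$$
\mathcal Z(\tau)=\sum_{\sigma:R\to[q]}\ \prod_{u\in R}w(\sigma_u)\prod_{uv\text{ horizontal}}B(\sigma_u,\sigma_v)\prod_{uv\text{ vertical}}V(\sigma_u,\sigma_v).
$$
The products run over edges meeting $R$, and $\sigma=\tau$ outside $R$. We write $\mathrm{Ising}(b,\lambda)$ for the case
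$$B=V=\begin{bmatrix}1&b\\ b&1\end{bmatrix},\qquad w=(1,\lambda).$$
All reductions are polynomial-time Turing reductions. We compute in a fixed number field $K$ containing the weights, $i$, and the finitely many other constants that we need.

Operators act on $(\mathbb C^q)^{\otimes m}$, whose tensor factors are called *sites*. A subscript $j$ places a $q\times q$ matrix on site $j$. Matrix units are written $e_{st}$, and $X,Y,Z$ are the Pauli matrices. We write $\operatorname{Ad}g$ for the map $a\mapsto gag^{-1}$ and $\operatorname{ad}g$ for $a\mapsto ga-ag$.

Let $D_{st}$ be the diagonal operator with entries $\prod_{j=1}^m w(\sigma_j)\prod_{j=0}^mB(\sigma_j,\sigma_{j+1})$, where $\sigma_0=s$ and $\sigma_{m+1}=t$. The transfer matrix of a row with end spins $s,t$ is $T_{st}=V^{\otimes m}D_{st}$. Put $T=T_{00}$ and $D=D_{00}$. If $\tau^+$ and $\tau^-$ are the top and bottom parts of $\tau$, then
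$$
\mathcal Z(\tau)=\langle\tau^+|\,T_{s_1t_1}\cdots T_{s_\ell t_\ell}\,V^{\otimes m}\,|\tau^-\rangle. \tag{1}
$$

A *gate* is an operator specified for each width $m$. For a finite set $\mathcal G$ of gates, $\mathrm{Eval}(\mathcal G)$ is the problem of computing (1) with an arbitrary word over $\mathcal G$ in place of the product of rows. We start from $\mathcal G=\{T_{st}\}$. We say that a gate $g$ *may be added* if $\mathrm{Eval}(\mathcal G\cup\{g\})$ reduces to $\mathrm{Eval}(\mathcal G)$ without changing the width. We add only a constant number of gates, so the composed reduction is polynomial. The width is always assumed to exceed a suitable constant.

## 3 Anti-Gadgets Modulo a Prime

**Definition 3.1.** A prime ideal $\mathfrak p$ of $K$ is *good* for $(b,\lambda)$ if $b$ and $1-b^2$ are units at $\mathfrak p$ and $\lambda^2\equiv1\pmod{\mathfrak p}$.

In this section we consider $\mathrm{Ising}(b,\lambda)$ and a good prime $\mathfrak p$, whose residue field has size $f$ and characteristic $p$. The entries of $V$ and of all $T_{st}^{\pm1}$ are then $\mathfrak p$-integral. We use a two-row gadget whose left boundary spin alternates.

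**Lemma 3.2.** *Let $m+1$ be a power of $p$, let $W=T_{10}T_{00}$, and let $M=(f-1)(f^{12}-1)\,p\,(m+1)$. Then $W^M\equiv I\pmod{\mathfrak p}$.*

The proof is in Appendix A. Thus $W^{M-1}$ is an anti-gadget for $W$ modulo $\mathfrak p$, and it has only $O(m)$ rows. We now make it exact.

**Lemma 3.3 (Anti-Gadget Lemma).** *On widths $m$ for which $m+1$ is a power of $p$, the gate $T^{-1}$ may be added to $\{T_{st}\}$.*

*Proof.* Since $T^{-1}=W^{-1}T_{10}$, it suffices to add $W^{-1}$. Take a word with $N$ occurrences of $W^{-1}$. Let $F(k)$ be its value when each occurrence is replaced by $W^{kM-1}$. The oracle gives $F(k)$ for $k\ge1$, and we want $F(0)$.

The value of a word is multilinear in its letters. Hence $F(k)=L(\Omega^k)$, where $\Omega=(W^M)^{\otimes N}$ and $L$ is a linear functional with $\mathfrak p$-integral coefficients. Lemma 3.2 gives $(I-\Omega)^r\equiv0\pmod{\mathfrak p^r}$ for every $r$. Therefore
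$$
F(0)\equiv\sum_{k=1}^r(-1)^{k-1}\binom rkF(k)\pmod{\mathfrak p^r}.
$$

The number $F(0)$ is a sum of at most exponentially many terms, each a product of polynomially many elements of a fixed finite subset of $K$. So we can compute positive integers $c$ and $\rho$, with $\log c$ and $\rho$ polynomially bounded, such that $cF(0)$ is an algebraic integer whose coordinates in a fixed integral basis have absolute value at most $2^\rho$.

A nonzero element of $\mathfrak p^r$ has absolute norm at least $2^r$. For a suitable $r=O(\rho)$, the residue modulo $\mathfrak p^r$ therefore determines $cF(0)$ within this box. Finding it is an integer program in fixed dimension, which is solvable in polynomial time [Len83]. ∎

## 4 Interpolation at the Boundary

In this section $(B,V,w)$ is any uniform spin system for which $T^{-1}$ has been added. The first lemma is a Zariski-closure version of the Group Lemma of [CKW11].

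**Lemma 4.1.** *Let $g_1,\dots,g_k$ be words that act as invertible $d\times d$ matrices on a fixed set of sites, where $k$ and $d$ are constants. Suppose $h\in K^{d\times d}$ lies in the Zariski closure, in $\mathbb C^{d\times d}$, of the group generated by the $g_i$ and the nonzero scalars. Then $h$ may be added. The reduction is also polynomial in the bit lengths of the $g_i$ and $h$.*

*Proof.* The value of a word with $N$ occurrences of $h$ is a linear function of $h^{\otimes N}$. Let $L_t$ be the span of the $g^{\otimes N}$, where $g$ is a product of at most $t$ of the $g_i$. Represent $g^{\otimes N}$ by the list of monomials of degree $N$ in the entries of $g$. Then $\dim L_t\le(N+1)^{d^2}$ and
$$L_{t+1}=L_t+\sum_i g_i^{\otimes N}L_t.$$
The chain stabilizes at a space $L$ after polynomially many steps, and Gaussian elimination finds words that give a basis of $L$.

Each $g_i^{\otimes N}$ maps $L$ injectively into itself, hence onto itself. So $L$ contains $g^{\otimes N}$ for every $g$ in the group. This is a Zariski-closed condition on $g$, so $h^{\otimes N}\in L$. Express $h^{\otimes N}$ in the basis, and take the same linear combination of oracle answers. ∎

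The word $T^{-1}T_{s0}$ acts on the first site, and $T^{-1}T_{0s}$ acts on the last site, by the matrix
$$h_s=\operatorname{diag}\big(B(s,t)/B(0,t)\big)_{t\in[q]}.$$

**Definition 4.2.** The system is *admissible* if:

1. $V$ is invertible;
2. the $h_s$ and the nonzero scalars generate a Zariski-dense subgroup of the invertible diagonal matrices;
3. when $q=2$, the effective field $\dfrac{w(1)B(1,1)V(1,1)}{w(0)B(0,0)V(0,0)}$ is not $\pm1$.

Let $\mathfrak d$ be the space of diagonal $q\times q$ matrices. Let $\mathfrak g_c$ be the Lie algebra generated by the spaces $T^t\mathfrak d_1T^{-t}$ with $|t|\le c$.

**Lemma 4.3.** *For every $k$ there is a constant $c$ such that, for every admissible system, $\mathfrak g_c$ contains all traceless operators on the first $k$ sites.*

The proof is in Appendix B.

**Corollary 4.4.** *For an admissible system, we may add any operator over $K$ on the first four sites, and any diagonal operator over $K$ on the last site.*

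*Proof.* The second claim follows from Lemma 4.1 and condition 2. For the first, note that conjugation by $T^{\pm1}$ extends the support of an operator by at most one site to the right. So the words $T^t(h_s)_1T^{-t}$ with $|t|\le c$ act on the first $c+1$ sites. The algebraic group that they generate together with the scalars has a Lie algebra containing $\mathfrak g_c$. It therefore contains the general linear group on the first four sites. Apply Lemma 4.1. ∎

From now on assume that the system is admissible. We call the first two sites the *register* and name three of its basis states $1,2,3$. We call the third site the *scratch site*. The other $n=m-3$ sites are the *data*, and **we renumber them $1,\dots,n$**.

Let $A=V\operatorname{diag}(w)$, and let $B_j$ be the diagonal operator on the data with entries $B(\sigma_j,\sigma_{j+1})$. Put
$$U=A_1\cdots A_n\,B_1\cdots B_{n-1}.$$
The operators $T$ and $I\otimes U$ differ only by invertible factors supplied by Corollary 4.4. So $I\otimes U^{\pm1}$ are words.

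An operator $a$ on the data is *available* if we can construct in polynomial time a word equal to $I\otimes e_{00}\otimes a$, where the factors refer to the register, the scratch site and the data. A word *realizes* $a$ if it equals a known nonzero multiple of $e_{11}\otimes e_{00}\otimes a$.

**Lemma 4.5 (Formula Lemma).** *Suppose $\Xi$ and $\Xi^{-1}$ are available. Let $a$ be given by a formula of bounded depth, with sums and ordered products of any number of terms. Suppose each leaf is an element of $K$ or an operator $\Xi^te\,\Xi^{-t}$, where $e$ is a matrix unit on data site 1 and $t\geq0$ is in unary. Then a word realizing $a$ can be constructed in polynomial time.*

*Proof.* We use the construction of Ben-Or and Cleve [BC92], and suppress the scratch site. By clearing denominators, which multiplies $a$ by a known nonzero integer, we may assume that all scalar leaves are algebraic integers.

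For distinct $i,j\in\{1,2,3\}$, put $G_{ij}(a)=I+e_{ij}\otimes a$. We build words for all the $G_{ij}(\pm a)$. For a matrix unit on site 1, or an element of the integral basis, these are gates by Corollary 4.4. Conjugating by $\Xi^t$ handles the operator leaves. If $\{i,j,k\}=\{1,2,3\}$, then
$$
G_{ij}(a+a')=G_{ij}(a)G_{ij}(a'),\qquad
G_{ij}(aa')=G_{ik}(a)G_{kj}(a')G_{ik}(-a)G_{kj}(-a').
$$
Conjugating by a fixed diagonal gate on the register doubles $a$, so binary expansion handles the scalar leaves.

Evaluating a product of $r$ terms along a balanced tree multiplies the total length by at most $2r$. The depth is bounded, so all words have polynomial length. Finally, $e_{11}G_{12}(a)e_{21}=e_{11}\otimes a$. ∎

## 5 Main Results

**Theorem 5.1.** *Let $b$ and $\lambda$ be algebraic numbers, neither a root of unity. If $(b,\lambda)$ has a good prime, then $\mathrm{Ising}(b,\lambda)$ is #P-hard on rectangles.*

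For $b=\sqrt2-1$, the number $b$ is a unit and $1-b^2=2b$. So every prime above 3 is good for $\lambda=2$.

**Corollary 5.2.** *The following hold on rectangles.*

1. *Fix an algebraic $b>0$ with $b\ne1$. Then $\mathrm{Ising}(b,\lambda)$ is #P-hard for all but finitely many integers $\lambda\ge2$, and for all but $(\log H)^{O(1)}$ of the rationals $\lambda=r/s$ with $1\le r,s\le H$.*
2. *Fix a rational $\lambda>0$, and let a rational $b>0$ be part of the input. The problem is in FP if $\lambda=1$, and is #P-hard otherwise.*
3. *Fix a symmetric matrix $B=V$ of any size with positive algebraic entries, and let a positive rational vector $w$ be part of the input. The problem is in FP if $B$ has rank one, and is #P-hard otherwise.*

For the second theorem, fix a symmetric integer matrix $E$ of interaction energies. Call $E$ *nondegenerate* if there is no nonzero vector $k$ with $\sum_tk_t=0$ for which $Ek$ is a constant vector. The Potts matrix $E=I$ is nondegenerate. Write $x^E$ for the matrix with entries $x^{E(s,t)}$.

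**Theorem 5.3.** *Let $q\ge2$, let $E$ be nondegenerate, and let $w$ be a fixed positive rational vector. Consider computing $\mathcal Z(\tau)$ for the system $(x^E,y^E,w)$, given $\tau$ and positive rationals $x,y$. This problem is #P-hard except in the following case, for which it is in FP:*

> *zero-field Ising:* $q=2$, $E(0,0)=E(1,1)$ and $w(0)=w(1)$.

*Proof of tractability.* If $B=V$ has rank one, the sum factors over the vertices. In the zero-field Ising case, change every boundary spin 1 to 0 and exchange the two weights on its edge. Then merge all boundary vertices in the outer face. By symmetry under reversing all spins, $\mathcal Z(\tau)$ is half of a zero-field Ising partition function on a planar graph with edge-dependent weights. The Fisher–Kasteleyn–Temperley algorithm computes this in polynomial time [Fis66]. ∎

*Proof of hardness in Corollary 5.2, from Theorem 5.1.* (1) Let $\mathcal P$ be the finite set of rational primes lying below a prime at which $b$ or $1-b^2$ is not a unit. Write $\lambda=r/s\ne1$ in lowest terms. Any prime divisor of $r^2-s^2$ outside $\mathcal P$ lies below a good prime.

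If there is no such divisor, then $|r-s|$ and $r+s$ are products of primes in $\mathcal P$. This leaves $O((\log H)^{2|\mathcal P|})$ possibilities. For $s=1$ it leaves finitely many, by Størmer's theorem that only finitely many pairs of such products differ by 2 [Stø97].

(2) Let $\lambda=r/s\neq1$ be in lowest terms, and let $p$ be a prime dividing $r^2-s^2$. Take $b=\zeta+3p$, where $\zeta$ is a root of unity of odd prime order different from $p$. Every prime above $p$ is then good. Since $\mathcal Z$ is a polynomial in $b$ of polynomial degree, its value at this $b$ can be interpolated from rational points.

(3) If $B$ has rank greater than one, then $b=B(s,t)/\sqrt{B(s,s)B(t,t)}\ne1$ for some $s,t$. Use only $s$ and $t$ on the boundary. Interpolate in $w$ to the vector supported on $\{s,t\}$ with $w(s)=B(s,s)^{-2}$ and $w(t)=\lambda B(t,t)^{-2}$. Up to a known factor, this gives $\mathrm{Ising}(b,\lambda)$. Choose $\lambda$ by part (1). ∎

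Theorem 5.1 is proved in Section 6. The hardness part of Theorem 5.3 is proved in Appendix C.

## 6 Anti-Gadgets in the Interior

Assume the hypotheses of Theorem 5.1, and use only widths for which $m+1$ is a power of $p$. By Lemma 3.3 we have $T^{-1}$. The system is admissible, because $h_1=\operatorname{diag}(b,b^{-1})$ and neither $b$ nor $\lambda$ is a root of unity.

The plan is to reverse all spins along a diagonal of the lattice, use this reversal to cancel the field, and then move operators through the resulting zero-field model.

Write $A=V\Lambda$ with $\Lambda=\operatorname{diag}(1,\lambda)$. Define
$$
U_j=A_j\cdots A_nB_j\cdots B_{n-1},\qquad \Theta=U_2U_3\cdots U_n,\qquad \bar a=\Theta a\Theta^{-1}.
$$
Conjugation by $\Theta$ passes between a row and a diagonal. The two diagonal transfer operators, with and without the field, are
$$
S=A_1B_1A_2B_2\cdots B_{n-1}A_n,\qquad S_0=V_1B_1V_2B_2\cdots B_{n-1}V_n .
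$$
Each $\Lambda_j$ commutes with all factors to its right in $S$, so $S=S_0\Lambda^{\otimes n}$.

**Lemma 6.1.** *We have $\bar S=U$ and $\bar Z_n=U^{n-1}Z_nU^{1-n}$. Also $\bar a=a$ for every operator $a$ on site 1.*

*Proof.* The last claim holds because $\Theta$ does not act on site 1.

Let $Q_j=A_1B_1\cdots A_{j-1}B_{j-1}U_j$. We have $U_j=U_{j+1}A_jB_j$, and $U_{j+1}$ acts only on sites beyond $j$. Hence $U_{j+1}^{-1}Q_jU_{j+1}=Q_{j+1}$. Since $Q_1=U$ and $Q_n=S$, we get $\Theta^{-1}U\Theta=S$.

Finally, $UZ_nU^{-1}=U_nZ_nU_n^{-1}$. If $a$ acts only on sites beyond $j$, then $UaU^{-1}=U_jaU_j^{-1}$, and this acts only on sites beyond $j-1$. Apply this for $j=n-1,\dots,2$. ∎

**Lemma 6.2.** *Let $\Phi=X_1X_2\cdots X_n$. Then $\bar\Phi$ is available.*

*Proof.* Put
$$\alpha=\frac{1+b^2}{1-b^2},\qquad \beta=\frac{2b}{1-b^2}.$$
Direct calculation gives
$$
\tilde Z:=VZV^{-1}=\alpha Z+\beta XZ,\qquad
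B_{j-1}(\beta X_jZ_j)B_{j-1}^{-1}=\alpha X_jZ_j-Z_{j-1}X_j .
$$
By downward induction on $j$, conjugating $Z_n$ by $V_jB_j\cdots B_{n-1}V_n$ gives
$$(-1)^{n-j}\tilde Z_jX_{j+1}\cdots X_n+(\text{an operator on sites beyond }j).$$
Take $j=1$, and use $SZ_nS^{-1}=S_0Z_nS_0^{-1}$. An off-diagonal entry on site 1 kills the second term, so
$$
(e_{00})_1\,SZ_nS^{-1}\,(e_{10})_1=(-1)^n\beta\,(e_{00})_1X_2\cdots X_n .
$$
By Lemma 6.1, the conjugate of the left side by $\Theta$ is the word $(e_{00})_1U^nZ_nU^{-n}(e_{10})_1$. This word acts trivially on the register and the scratch site.

Now project the scratch site onto spin 0, swap it with site 1, apply this word, and swap back. Finish with the gate $(-1)^n\beta^{-1}X_1$. The result is $I\otimes e_{00}\otimes\bar\Phi$. ∎

**Lemma 6.3.** *After adding one more gate, $\bar S_0$ and $\bar S_0^{-1}$ are available.*

*Proof.* Let $\Delta(z)=\operatorname{diag}(1,z)^{\otimes n}$. Since $\Phi$ commutes with $S_0$, we have
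$$\Phi S^{-1}\Phi S=\lambda^{-n}\Delta(\lambda^2).$$
Fixed scalars are gates, so $\bar\Delta(\lambda^{2k})$ is available for polynomially bounded $k\ge1$.

The value of a word with $N$ occurrences of $I\otimes e_{00}\otimes\bar\Delta(z)$ is a polynomial in $z$ of degree at most $nN$. The points $\lambda^{2k}$ are distinct, so by interpolation we may add this gate with $z=\lambda^{-1}$. Now use
$$S_0=S\Delta(\lambda^{-1}),\qquad S_0^{-1}=\Delta(\lambda^2)\Delta(\lambda^{-1})S^{-1}. \qquad ∎$$

A *circuit* is a product of matrices over $K$, each acting on one data site or on two adjacent data sites. These matrices need not be invertible.

**Lemma 6.4.** *Every circuit is realized by a word that can be constructed in polynomial time.*

*Proof.* Define the Jordan–Wigner operators
$$\gamma_{2j-1}=X_1\cdots X_{j-1}Z_j,\qquad \gamma_{2j}=X_1\cdots X_{j-1}Y_j.$$
They anticommute. Up to scalars, $X_j=\gamma_{2j-1}\gamma_{2j}$ and $Z_jZ_{j+1}=\gamma_{2j}\gamma_{2j+1}$.

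The $k$th factor of $S_0$ is therefore an invertible combination of $I$ and $\gamma_k\gamma_{k+1}$, with both coefficients nonzero. Conjugation by this factor fixes $\gamma_l$ for $l\ne k,k+1$ and preserves the span of $\gamma_k,\gamma_{k+1}$. The image of $\gamma_k$ has a nonzero coefficient on $\gamma_{k+1}$. Hence, for $k<2n$,
$$
S_0\gamma_kS_0^{-1}\in K^\times\gamma_{k+1}+\operatorname{span}_K(\gamma_1,\dots,\gamma_k).
$$
Since $\gamma_1=Z_1$, solving a triangular system gives
$$\gamma_k=\sum_{t<k}c_{kt}\,S_0^tZ_1S_0^{-t},$$
with coefficients computable in polynomial time.

Any matrix $g$ on two adjacent sites is a linear combination of 16 Pauli products, each a scalar times a product of at most $2n$ of the $\gamma_k$. The Formula Lemma with $\Xi=\bar S_0$ thus realizes $\bar g$. Concatenating such words realizes $\bar Q$ for every circuit $Q$. Finally, $\Theta^{-1}Q\Theta$ is also a circuit, with $O(n^2)$ more factors. Applying the construction to it realizes $Q$. ∎

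*Proof of Theorem 5.1.* We reduce from counting independent sets, which is #P-hard [Val79]. Pad the input graph with isolated vertices until it has $n$ vertices, where $n+4$ is a power of $p$. This multiplies the count by a known power of 2.

Let $Q$ be the following circuit.

1. Apply $(e_{00}+e_{10})V^{-1}$ to every site.
2. For each edge, apply $\operatorname{diag}(1,1,1,0)$ to its endpoints, using swaps to bring them together and return them.
3. Apply $e_{00}+e_{01}$ to every site.

Then $\langle0^n|QV^{\otimes n}|0^n\rangle$ is the number of independent sets. Realize $Q$ by Lemma 6.4. One further gate initializes the register to 1 and the scratch site to 0, and $\tau^+$ reads off these states. So the count is a known multiple of the value of a word. Unwinding the constantly many added gates reduces it to $\mathrm{Ising}(b,\lambda)$. ∎

## 7 Uniform Lattices and Previous Work

The classical hardness results for lattice models, due to Barahona [Bar82], Jerrum [Jer87] and Istrail [Ist00], encode the instance in the graph or in nonuniform couplings. So does the completeness theorem of Van den Nest, Dür and Briegel [VDB07]. Gottesman and Irani [GI09] and Kohler and Cubitt [KC18] do treat translation-invariant systems, but they design the interaction to perform a computation. Here the interaction is prescribed. We know of no earlier hardness theorem for the uniform Ising or Potts model on full two-dimensional rectangles.

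Luo and Tian [LT26] recently obtained a different obstruction to solvability, also by arithmetic methods. They show that the Ising free energy in a nonzero field satisfies no algebraic differential equation in the coupling. Their result concerns the infinite lattice, whereas ours concerns exact computation on finite rectangles.

Several of our ingredients have earlier sources.

- The fermionic description of the zero-field model is due to Kaufman [Kau49] and Schultz, Mattis and Lieb [SML64].
- Short periods at prime-power sizes are familiar from linear cellular automata [MOW84]. The $p$-adic interpolation of matrix powers goes back to Skolem.
- Steering a chain from its end is a theme of quantum control [LLS04]. Burgarth et al. [BMM09] and Kay and Pemberton-Ross [KP09] do this efficiently for free-fermion chains, and Lemma 6.4 follows their idea.

The new steps are the anti-gadget for a row, and its use to pass from the interacting model to a free one.

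Our rectangles are polynomially taller than they are wide, and the case of squares remains open. So do the pairs $(b,\lambda)$ with no good prime, such as $(1/2,2)$, and Theorem 5.3 under the restriction $x=y$.

# Appendix

In Appendices A and B the sites have their original numbering $1,\dots,m$.

## A Proof of Lemma 3.2

Choose $\epsilon=\pm1$ with $\lambda\equiv\epsilon\pmod{\mathfrak p}$. Treat the left boundary spin $\sigma_0$ as an extra site, and keep $\sigma_{m+1}=0$. A configuration is then determined by the bits $\nu_j=\sigma_j\oplus\sigma_{j+1}$ for $0\le j\le m$. Define
$$
\hat T=X_0\prod_{j=1}^m(I+bX_j)\prod_{j=0}^m(\epsilon^jb)^{\nu_j}.
$$
We have $\sum_{j\ge1}\sigma_j\equiv\sum_jj\nu_j\pmod2$. So modulo $\mathfrak p$, the operator $\hat T$ applies $T_{\sigma_00}$ and reverses $\sigma_0$. Thus $\hat T^2\equiv W$ on the subspace $\sigma_0=0$, and it suffices to prove $\hat T^M\equiv I$.

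**The action on fermions.** Let $c_j^\dagger$ and $c_j$ raise and lower $\nu_j$, with the sign $(-1)^{\nu_0+\dots+\nu_{j-1}}$. Put $u_j=c_j^\dagger+c_j$ and $v_j=c_j^\dagger-c_j$. These operators anticommute, and
$$u_j^2=I,\qquad v_j^2=-I,\qquad X_0=u_0,\qquad X_j=v_{j-1}u_j\quad(1\le j\le m).$$

Let $\alpha,\beta$ be as in Lemma 6.2. Conjugation by $I+bX_j$ sends $v_{j-1}$ to $\alpha v_{j-1}+\beta u_j$, sends $u_j$ to $\beta v_{j-1}+\alpha u_j$, and fixes the other $u_l,v_l$.

The numbers $(\alpha-1)/2$ and $\beta/2$ are $\mathfrak p$-integral, even if $p=2$. So this conjugation preserves the $\mathfrak p$-integral span of the $c_l,c_l^\dagger$. The other factors of $\hat T$ also preserve this span, as do all their inverses. Let $G$ be the resulting action of $\operatorname{Ad}\hat T$, a matrix of size $2m+2$.

**The eigenvalues of $G$.** We work in characteristic zero. Insert two copies of the involution $u_j\mapsto u_j$, $v_j\mapsto-v_j$ between the action of the diagonal factor of $\hat T$ and the action of the rest. This writes $G=R_2R_1$, where $R_1$ and $R_2$ are the involutions
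$$
\begin{aligned}
R_1u_j&=\epsilon^j\beta^{-1}(\alpha u_j+v_j), & R_1v_j&=-\epsilon^j\beta^{-1}(u_j+\alpha v_j) &&(0\le j\le m),\\
R_2u_j&=-\alpha u_j-\beta v_{j-1}, & R_2v_{j-1}&=\beta u_j+\alpha v_{j-1} &&(1\le j\le m),
\end{aligned}
$$
and $R_2$ fixes both $u_0$ and $v_m$. The alternating boundary spin is what gives these last two vectors the same sign.

The $(-1)$-eigenspace of $R_2$ has the basis $g_j=u_j+bv_{j-1}$ for $1\le j\le m$. Setting $g_0=g_{m+1}=0$, we have
$$(R_2-I)u_j=-(\beta/b)\,g_j,\qquad (R_2-I)v_j=\beta g_{j+1}.$$
On this eigenspace $G+G^{-1}=(R_2-I)R_1$. Therefore
$$
(G+G^{-1})g_j=\epsilon^jg_{j+1}+\epsilon^{j-1}g_{j-1}-\epsilon^j\delta g_j,
\qquad \delta=\frac{(1+b^2)(1+\epsilon b^2)}{b(1-b^2)}.
$$
Call this tridiagonal matrix $Q$, and call its off-diagonal part $N$. For both values of $\epsilon$ we have
$$(Q+\delta)(Q+\epsilon\delta)=N^2.$$
The matrix $N$ is similar to the adjacency matrix of a path on $m$ vertices. Its eigenvalues therefore have the form $\zeta+\zeta^{-1}$ with $\zeta^{2(m+1)}=1$.

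Now let $Gv=\mu v$ with $v\neq0$ and $\mu\ne\pm1$. Then $R_2v$ has eigenvalue $\mu^{-1}$, so $v-R_2v$ is nonzero. It is an eigenvector of $Q$ with eigenvalue $\mu+\mu^{-1}$. Hence
$$
(\mu^2+\delta\mu+1)(\mu^2+\epsilon\delta\mu+1)=(\zeta^2+2+\zeta^{-2})\,\mu^2 .
$$

**Reduction modulo $\mathfrak p$.** Since $m+1$ is a power of $p$, we have $\zeta^2\equiv1$ modulo any prime above $\mathfrak p$. Thus every eigenvalue of $G$ modulo $\mathfrak p$ is $\pm1$ or a root of a fixed monic quartic over the residue field. All of them lie in the multiplicative group of the field with $f^{12}$ elements.

The unipotent part of $G$ modulo $\mathfrak p$ has order dividing $p(m+1)$, because this is a power of $p$ that is at least $2m+2$. So $G^{M_0}\equiv I$ for $M_0=(f^{12}-1)p(m+1)$.

It follows that $\hat T^{M_0}$ commutes modulo $\mathfrak p$ with all the $c_j,c_j^\dagger$. These generate the full matrix algebra over any field, so $\hat T^{M_0}$ is a nonzero scalar modulo $\mathfrak p$. Its $(f-1)$th power is $I$. ∎

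## B Proof of Lemma 4.3

We have $T^{\pm1}\mathfrak g_cT^{\mp1}\subseteq\mathfrak g_{c+1}$. We write $\mathfrak g$ for $\mathfrak g_c$ and increase $c$ whenever we conjugate. The number of conjugations depends only on $k$.

For a given $k$, put $d=q^k$. Let $\mathcal A$ be the space of matrices $a$ on site $k+1$ such that $\mathfrak{sl}_d\otimes a\subseteq\mathfrak g$. We use the following facts, the first three for $d\ge3$.

**(a)** *$\mathcal A$ is closed under products.* For distinct $i,j,l$, we have $[e_{ij}\otimes a,e_{jl}\otimes a']=e_{il}\otimes aa'$. This holds in every basis of $\mathbb C^d$, and nilpotent matrices of rank one span $\mathfrak{sl}_d$.

**(b)** *If $e_{tt}\in\mathcal A$, then $Ve_{tt}V^{-1}\in\mathcal A$.* Conjugation by $D$ preserves $\mathfrak{sl}_d\otimes e_{tt}$. So conjugation by $T$ maps this space onto $\mathfrak{sl}_d\otimes Ve_{tt}V^{-1}$.

**(c)** *If $\mathcal A=\mathbb C^{q\times q}$, then the lemma holds for $k+1$.* Indeed, the matrices $e_{ij}\otimes e_{st}$ with $i\ne j$ generate $\mathfrak{sl}_{dq}$.

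**(d)** *The spaces $\mathfrak d$ and $V\mathfrak dV^{-1}$ generate $\mathbb C^{q\times q}$, both as a Lie algebra and as an associative algebra.* For any $r\ne s$, the $(r,s)$ entry $V(r,t)V^{-1}(t,s)$ of $Ve_{tt}V^{-1}$ is nonzero for some $t$. Decomposing under $\operatorname{ad}\mathfrak d$ isolates $e_{rs}$.

**Inductive step.** Suppose the lemma holds for $k$, with $d\ge3$. For $s\ne0$, conjugating $(Ve_{0s}V^{-1})_k$ by $T^{-1}$ gives
$$D^{-1}(e_{0s})_kD=\xi\otimes h_s$$
for a nonzero $\xi\in\mathfrak{sl}_d$. Since $\mathfrak{sl}_d$ is simple and $\mathfrak{sl}_d\otimes I\subseteq\mathfrak g$, we get $h_s\in\mathcal A$. By (a) and admissibility, $\mathfrak d\subseteq\mathcal A$. Now (b), (d) and (c) prove the lemma for $k+1$.

**Base case for $q\ge3$.** We have $T\mathfrak d_1T^{-1}=(V\mathfrak dV^{-1})_1$, so (d) proves the case $k=1$.

**Base case for $q=2$.** We prove the case $k=3$. After rescaling, and conjugating every site by a diagonal matrix, we may assume that $V=I+b'X$ with $b'\ne0,\pm1$ and that
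$$
D=\exp\Big(J\sum_{j=0}^mZ_jZ_{j+1}+h\sum_{j=1}^mZ_j\Big),\qquad Z_0=Z_{m+1}=1.
$$
Here $e^{-2h}$ is the effective field, and $e^{4J}=B(0,0)B(1,1)/B(0,1)^2$ is not a root of unity. Write $c_J,s_J$ for $\cosh2J,\sinh2J$, and $c_h,s_h$ for $\cosh2h,\sinh2h$. Admissibility gives $c_Js_Js_h\ne0$. For each $j$,
$$
T^{-1}X_jT=X_j\exp\big(2Z_j(JZ_{j-1}+h+JZ_{j+1})\big). \tag{2}
$$

By (d), $\mathfrak g$ contains all operators on site 1. For $j=1$, equation (2) gives an element $\xi\otimes I+\xi'\otimes Z$ with $0\ne\xi'\in\mathfrak{sl}_2$. Thus $\mathfrak{sl}_2\otimes Z\subseteq\mathfrak g$ on the first two sites. Conjugating $Z_1Z_2$ by $T$ then gives $\mathfrak{sl}_2\otimes Y\subseteq\mathfrak g$, and the bracket $[X_1Z_2,X_1Y_2]$ gives $X_2\in\mathfrak g$.

If a Pauli product $P$ lies in $\mathfrak g$, then the parts of any element of $\mathfrak g$ that commute and anticommute with $P$ also lie in $\mathfrak g$. This is because $\frac14(\operatorname{ad}P)^2$ is the projection onto the anticommuting part. For $j=2$, the part of (2) that commutes with $X_1$ is $c_J$ times
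$$
X_2(c_hc_J+s_hs_JZ_3)+X_2Z_2(s_hc_J+c_hs_JZ_3).
$$
Taking $P=X_2$ separates the two summands. The first shows that $X_2Z_3\in\mathfrak g$. This step uses the nonzero field.

Choose a sign for which $s_hc_J\pm c_hs_J\ne0$, and put $e=(I\pm Z)/2$. Then $X_2e_3\in\mathfrak g$. Its bracket with the second summand gives $Z_2e_3\in\mathfrak g$, and hence also $Y_2e_3\in\mathfrak g$.

Bracketing these three elements with $\mathfrak{sl}_2\otimes Z$ and $\mathfrak{sl}_2\otimes Y$ gives $P_1P'_2e_3$ for all $P,P'\in\{X,Y,Z\}$. Brackets among these give $P_1e_3$. So $\mathfrak{sl}_4\otimes e\subseteq\mathfrak g$, which says that $e\in\mathcal A$ for $k=2$.

The projections $e$ and $VeV^{-1}$ have no common eigenvector, so they generate $\mathbb C^{2\times2}$. Facts (b), (a) and (c) now prove the case $k=3$. ∎

## C Anti-Gadgets for More Spins

We prove the hardness part of Theorem 5.3. Here the polynomial $x-1$ takes the place of the prime $\mathfrak p$.

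**Choice of $y$.** Normalize $\sum_sw(s)=1$, and give $\mathbb R^q$ the inner product $\langle\varphi,\psi\rangle=\sum_sw(s)\varphi(s)\psi(s)$. Put $\eta=\ln y$ and $\hat E=E\operatorname{diag}(w)$. The operator $A=y^E\operatorname{diag}(w)$ is self-adjoint, and
$$A=\Pi+\eta\hat E+O(\eta^2),$$
where $\Pi$ is the orthogonal projection onto the constants. Nondegeneracy says that the compression of $\hat E$ to $\ker\Pi$ is invertible.

By first-order perturbation theory, the eigenvalues $\theta_a$ and orthonormal eigenvectors $\varphi_a$ of $A$ can be chosen so that
$$\theta_0=1+O(\eta),\qquad \varphi_0=1+O(\eta),\qquad |\theta_a|\asymp|\eta|\quad(a\ge1).$$
Define the symmetric matrix $\kappa_{aa'}=\langle\varphi_0\varphi_a,\hat E(\varphi_0\varphi_{a'})\rangle$, where products of vectors are entrywise. Choose the basis within each eigenspace so that $\kappa_{aa'}=0$ whenever $a\ne a'$ and $\theta_a=\theta_{a'}$.

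Since $\langle\varphi_1,1\rangle=O(\eta)$, we have $\kappa_{11}=\theta_1/\eta+O(\eta)$. So we can fix a rational $y>1$, close to 1, such that:

1. $\varphi_0$ is positive, and $0<|\theta_a|<\theta_0$ for $a\ge1$;
2. if $\theta_a\theta_b=\theta_{a'}\theta_{b'}$, then $(a,b)$ and $(a',b')$ contain equally many zeros;
3. $\kappa:=\kappa_{11}\ne0$.

Put $x=1+\varepsilon$.

**Lemma C.1.** *Let $a$ be a formula as in Lemma 4.5 with $\Xi=U$, whose scalar leaves do not depend on $x$. Given $a$, a spin $s$, and $t\ge0$ in unary, we can use the oracle to compute the Laurent polynomial $\langle s^n|\,a\,U^tV^{\otimes n}|0^n\rangle\in K[x^{\pm1}]$ in polynomial time.*

*Proof.* We first add $T^{-1}$. The value of a word in the $T_{st}$ and $T^{-1}$ is a Laurent polynomial in $x$ with polynomially bounded exponents. If $T^{-1}$ does not occur, the oracle gives this polynomial by interpolation.

Suppose $T^{-1}$ occurs $N$ times. Modulo $\varepsilon$, the matrix $\Omega=T^{\otimes N}$ equals $A^{\otimes mN}$. The latter is diagonalizable, with at most $(mN+1)^q$ distinct eigenvalues $\mu$, all nonzero. Define a polynomial $g$ by
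$$1-zg(z)=\prod_\mu(1-z/\mu)^r.$$
Then $\Omega^{-1}\equiv g(\Omega)\pmod{\varepsilon^r}$. Replacing every $T^{-1}$ by $T^k$, for $0\le k\le\deg g$, therefore gives the desired Laurent polynomial modulo $(x-1)^r$. A polynomially large $r$ determines it.

Next we check that the system is admissible for all large integers $x$. Condition 1 holds because all $\theta_a\neq0$. If condition 2 failed, a nontrivial character $\operatorname{diag}(z_t)\mapsto\prod_tz_t^{k_t}$ would be trivial on the scalars and on every $h_s$. Then $\sum_tk_t=0$ and $Ek$ would be constant, contrary to nondegeneracy. For $q=2$, the effective field is
$$\frac{w(1)}{w(0)}\,(xy)^{E(1,1)-E(0,0)}.$$
It is positive, and outside the tractable case it equals 1 for at most one positive $x$.

So Section 4 computes the required value at each large integer $x$, in time polynomial in the input length and $\log x$. Interpolation in $x$ completes the proof. ∎

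**Particles.** Use the basis $\varphi_{a_1}\otimes\cdots\otimes\varphi_{a_n}$ for the data. Say that site $j$ holds a *particle* if $a_j\ne0$. The *degree* of a basis vector is the sum of the positions of its particles.

Let $\mathcal F$ be the span of the basis vectors with all $a_j\in\{0,1\}$. On $\mathcal F$, let $c_j^\dagger$ create a particle at site $j$, with a factor $-1$ for each particle to its left. Let $\Psi$ be the operator on site 1 that maps $\varphi_0$ to $\varphi_1$ and kills the other $\varphi_a$.

**Lemma C.2.** *For $1\le j\le n$, we can compute in polynomial time a polynomial $P_j$ over $K$ such that*
$$P_j(\operatorname{Ad}U)\,\Psi=(\kappa\varepsilon)^{j-1}\big(C_j+O(\varepsilon)\big).$$
*The operator $C_j$ adds exactly one particle and raises the degree by at most $j$. Its part that raises the degree by exactly $j$ acts on $\mathcal F$ as $c_j^\dagger$.*

*Proof.* Write $\mathbf A=A^{\otimes n}$. Then
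$$U=\mathbf A\Big(I+\varepsilon\sum_l\mathcal E_l+O(\varepsilon^2)\Big),$$
where $\mathcal E_l$ multiplies by $E(\sigma_l,\sigma_{l+1})$.

We use the usual normal form of perturbation theory. Conjugating $U$ by $(I+\varepsilon^kR)^{-1}$ changes the coefficient of $\varepsilon^k$ inside the parentheses by $R-\mathbf A^{-1}R\mathbf A$, and leaves the lower coefficients unchanged. Since $\operatorname{Ad}\mathbf A$ is diagonalizable, induction on $k$ gives formal power series $\Gamma=I+O(\varepsilon)$ and $H=H_0+O(\varepsilon)$ with
$$\Gamma^{-1}U\Gamma=\mathbf A(I+\varepsilon H),\qquad \mathbf AH=H\mathbf A .$$
Here $H_0$ retains those entries $(a,b)\to(a',b')$ of each $\mathcal E_l$ for which $\theta_a\theta_b=\theta_{a'}\theta_{b'}$. The series $\Gamma$ and $H$ are used only in the analysis.

The operator $\operatorname{Ad}\mathbf A$ has at most $(2n+1)^q$ distinct eigenvalues, and $\Psi$ is an eigenvector with eigenvalue $\rho=\theta_1/\theta_0$. By Hermite interpolation, choose $P_j$ so that
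$$P_j(z)\equiv(z/\rho-1)^{j-1}\pmod{(z-\rho)^j},\qquad P_j(z)\equiv0\pmod{(z-\mu)^j}$$
for every other eigenvalue $\mu$.

The operator $\operatorname{Ad}(\Gamma^{-1}U\Gamma)$ preserves each eigenspace of $\operatorname{Ad}\mathbf A$. On the $\mu$-eigenspace it equals $\mu(1+\varepsilon\operatorname{ad}H_0+O(\varepsilon^2))$. Hence
$$P_j(\operatorname{Ad}U)\Psi=\varepsilon^{j-1}(\operatorname{ad}H_0)^{j-1}\Psi+O(\varepsilon^j).$$
Set $C_j=\kappa^{1-j}(\operatorname{ad}H_0)^{j-1}\Psi$.

By property 2, $H_0$ preserves the number of particles and raises the degree by at most one. Its degree-raising entries are the moves $(a,0)\to(0,a')$ with $\theta_a=\theta_{a'}$, which have amplitude $\kappa_{aa'}$. By our choice of basis, this part of $H_0$ preserves $\mathcal F$. It acts there as $\kappa\sum_lc_{l+1}^\dagger c_l$, where $c_l$ is the adjoint of $c_l^\dagger$.

Finally, $\Psi$ raises the degree by one and acts on $\mathcal F$ as $c_1^\dagger$. The identity $[\sum_lc_{l+1}^\dagger c_l,\,c_i^\dagger]=c_{i+1}^\dagger$ for $i<n$ proves the last claim. ∎

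*Proof of hardness in Theorem 5.3.* We reduce from counting perfect matchings [Val79]. Let $G$ be a graph on $\{1,\dots,N\}$ with $N$ even. Put $n=2N$ and $d=n(n-1)/2$. For a variable $z$, define
$$
\hat C_j=z^{j-1}P_j(\operatorname{Ad}U)\Psi,\qquad
a(z)=\Big(\sum_{\{i,j\}\in E(G)}\hat C_{2i-1}\hat C_{2i}\hat C_{2j-1}\hat C_{2j}\Big)^{N/2},
$$
where each edge is written with $i<j$.

By property 1, $\theta_0^n$ is a simple eigenvalue of $\mathbf A$. So we can compute a polynomial $g$ of polynomial degree for which $g(\mathbf A)$ is the projection onto $\varphi_0^{\otimes n}$. Choose a spin $s$ with $\varphi_1(s)\ne0$. Lemma C.1, linearity, and interpolation in $z$ give the coefficient of $z^d\varepsilon^d$ in
$$
\langle s^n|\,a(z)\,g(U)\,V^{\otimes n}|0^n\rangle. \tag{3}
$$

Each term of $a(z)$ that contains $z^d$ has the form
$$z^d(\kappa\varepsilon)^d\big(C_{j_1}\cdots C_{j_n}+O(\varepsilon)\big),\qquad j_1+\dots+j_n=n(n+1)/2.$$
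Only the constant term of $g(U)V^{\otimes n}|0^n\rangle$ therefore contributes. That term is $(\theta_0\varphi_0(0))^n\varphi_0^{\otimes n}$.

Applied to $\varphi_0^{\otimes n}$, the product $C_{j_1}\cdots C_{j_n}$ creates $n$ particles. They fill every site, so the result has degree exactly $n(n+1)/2$. Every factor must then raise the degree by the largest possible amount. By Lemma C.2, we may replace each $C_j$ by $c_j^\dagger$.

The operators $c_{2i-1}^\dagger c_{2i}^\dagger$ commute with each other and square to zero. Their product over all $i$ maps $\varphi_0^{\otimes n}$ to $\varphi_1^{\otimes n}$. So the surviving terms are exactly the ordered perfect matchings of $G$, all with the same sign. The coefficient of $z^d\varepsilon^d$ in (3) is thus
$$
\kappa^d\,(N/2)!\,\big(\theta_0\varphi_0(0)\varphi_1(s)\big)^n\cdot\#\{\text{perfect matchings of }G\}.
$$
The prefactor is known and nonzero, which completes the reduction. ∎
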